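\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathsf{D}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
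\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\act}{\mathsf{act}}

\title{An Embedding Theorem for Cartesian Reverse Differential Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The coKleisli category of a monoidal reverse differential category (MRDC) is a Cartesian reverse differential category (CRDC). We prove the exact converse: a small CRDC embeds in the coKleisli category of an MRDC if and only if it satisfies one further equation, the \emph{stable rule}. This equation does not follow from the CRDC axioms, and the embedding cannot in general be full. We also show that every small Cartesian differential category embeds fully in the coKleisli category of a compact closed differential category.
\end{abstract}

\section{Introduction}

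Differentiation has been axiomatized in a monoidal style, which starts from linear maps \cite{BCS06}, and in a Cartesian style, which starts from smooth maps \cite{BCS09}. For forward differentiation, each style accounts for the other. The coKleisli category of a differential category is a Cartesian differential category (CDC), and Garner and Lemay proved that every small CDC embeds in such a coKleisli category \cite{GL}. For reverse differentiation only the first half was known. Cruttwell, Gallagher, Lemay and Pronk introduced MRDCs, proved that their coKleisli categories are CRDCs, and asked for an embedding theorem \cite[Sections 4.3 and 5]{CGLP}. This paper answers their question.

A simple example shows what the answer has to involve. For a smooth map $f:\mathbb{R}^n\to\mathbb{R}^m$, the reverse derivative $\R[f](a,w)$ is the gradient at $a$ of the function $w\cdot f$. Its Jacobian in $a$ is the Hessian of $w\cdot f$, a symmetric matrix. So the forward and reverse derivatives of $\R[f]$ in the variable $a$ agree. We will see that every MRDC forces this symmetry, that the CRDC axioms do not, and that it is the only obstruction. It is enforced by the stable rule (Definition \ref{def:stable}).

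\begin{theorem}\label{thm:main}
A small CRDC embeds in the coKleisli category of an MRDC with finite biproducts if and only if it satisfies the stable rule.
\end{theorem}

The difficulty is that an MRDC is self-dual compact closed. The object $!A$, which behaves like an infinite-dimensional space of distributions, must therefore have a dual, and its endomorphisms must have traces. The examples in \cite{CGLP} achieve this through infinite sums, which exclude negatives, or through positive characteristic. Neither device is available for real smooth maps. We instead adjoin duals of function algebras formally and declare the resulting traces to be zero. The new objects need function algebras of their own, so the construction is iterated. At each stage the algebras are also enlarged by square-zero ideals, which makes them self-dual in the end.

The contributions are as follows:
\begin{itemize}
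\item We prove Theorem \ref{thm:main}, with no assumption of negatives, cancellation or scalars.
\item We give a CRDC which fails the stable rule, so the unrestricted embedding statement is false (Example \ref{ex:unstable}).
\item We show that ``embeds'' cannot be strengthened to ``embeds fully'' (Proposition \ref{prop:notfull}).
\item We show that every small CDC embeds fully in the coKleisli category of a compact closed differential category (Theorem \ref{thm:forward}).
\end{itemize}

\paragraph*{Related Work:} The closest result is the forward embedding theorem \cite[Theorem 8.7]{GL}. Its target is monoidal closed and has Seely isomorphisms, but it is not required to have duals. In \cite[Section 4.4]{CGLP}, polynomials and smooth maps are recovered from the self-dual objects of differential categories which are not MRDCs. Lemay used traces to rule out nontrivial differential structure on finite-dimensional Hilbert spaces \cite{Lem}. The stable rule was introduced by Biggin and Lemay \cite{BL} for their reverse Fa\`a di Bruno formula. We use it in the form displayed in Definition \ref{def:stable}, and we do not rely on their results.

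Several of our tools are borrowed. Setting directed cycles to zero is the trivial wheeled structure on an operad \cite{MMS,Dot}, and we need a version relative to a given compact closed category. Square-zero extensions of algebras of a codifferential category come from \cite{BLO}, and transport of algebra modalities along adjunctions appears in \cite[Section 6.2]{Vie}. We also use relative monads, codensity monads, a degenerate Chu construction, and the Eilenberg--Pe\l czy\'nski absorption argument.

\paragraph*{Outline:} Section \ref{sec:stable} treats the stable rule and reduces the theorem to a statement about forward derivatives. Section \ref{sec:partial} explains how to extend and enlarge a modality which is defined on only some objects. Section \ref{sec:duals} adjoins duals. Section \ref{sec:embedding} combines these steps, and Section \ref{sec:future} lists what remains open.

\paragraph*{Conventions:} Composition is diagrammatic and written $f;g$. Additive means enriched in commutative monoids. All monoidal categories and monoidal functors are symmetric and additive, the unit is $I$, and coherence isomorphisms are suppressed. In a CDC we write maps with variables, as in \cite[Section 4]{BCS09}. An \emph{embedding} of CDCs, or of CRDCs, is a faithful functor preserving finite products, sums, zeros and $\D$, respectively $\R$.

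\section{The Stable Rule}\label{sec:stable}

\subsection{Background}

We take the definitions of CDC, CRDC, (monoidal) differential category and MRDC from \cite{CGLP}. An object is \textbf{self-dual} if it has a cup and a cap satisfying the snake and twist equations. For a map $h$ of two variables we write $\D_1[h](x,y;v)=\D[h]((x,y),(v,0))$ and $\R_1[h]=\R[h];\pi_0$. We use the following results.

\begin{description}
\item[{[F.1]}] \cite[Theorems 16, 37 and 42]{CCG} A CRDC is a CDC. Each map $g(z,v)$ which is linear in $v$ has a transpose $g(z,-)^\dagger w$ which is linear in $w$. Transposition is involutive, reverses composition, commutes with substitution in $z$, and exchanges projections with injections. Moreover $\R[f](a,w)=\D[f](a,-)^\dagger w$. Hence the components of $\R[h]$ are the transposes of the partial derivatives of $h$.
\item[{[F.2]}] \cite[Sections 2.6 and 2.7]{CGLP} If $\bX$ is a differential category with finite biproducts, then $\bX_!$ is a CDC. Precomposition with the canonical map $!(Z\times A)\to{!Z}\otimes A$ is a bijection from maps $!Z\otimes A\to B$ to coKleisli maps $Z\times A\to B$ linear in $A$.
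\item[{[F.3]}] \cite[Sections 4.2 and 4.3]{CGLP} An MRDC is the same as a differential category which is self-dual compact closed. If it has finite biproducts, its coKleisli category is a CRDC.
\end{description}

In [F.3] the cup of a biproduct is understood to be the orthogonal sum of the cups, so that projections are dual to injections.

A map $A_1\otimes\dots\otimes A_n\to B$ of $\bX$ induces a coKleisli map which is linear in each variable. If $\bX$ is compact closed, evaluation thus induces a pairing $\langle-,-\rangle:A^*\times A\to I$. By [F.2] this pairing is \textbf{perfect}: $\varphi\mapsto\langle\varphi(z),a\rangle$ is a bijection from coKleisli maps $Z\to A^*$ to coKleisli maps $Z\times A\to I$ linear in $A$. In an MRDC the cups give symmetric perfect pairings $b:A\times A\to I$. The reverse derivative of [F.3] is obtained by bending the wires of the forward derivative, so it is characterized by
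\begin{equation}\label{eq:adjoint}
b(\R[f](a,w),v)=b(w,\D[f](a,v)).
\end{equation}

\subsection{The rule is necessary and is not automatic}

\begin{definition}\label{def:stable}
A CRDC is \textbf{stable} if every map $f$ satisfies the \textbf{stable rule}:
\[ \textbf{[ST]}\qquad \R_1[\D[f]](a,v;w)=\R_1[\R[f]](a,w;v). \]
\end{definition}

\begin{proposition}\label{prop:necessary}
A CRDC which embeds in the coKleisli category of an MRDC is stable.
\end{proposition}
\begin{proof}
Embeddings reflect equations, so we may work in $\bX_!$. By \eqref{eq:adjoint},
\begin{align*}
b(\R_1[\D[f]](a,v;w),v')&=b(w,\D_1[\D[f]](a,v;v')),\\
b(\R_1[\R[f]](a,w;v),v')&=b(v,\D_1[\R[f]](a,w;v')).
\end{align*}
The right-hand sides are the derivatives in $a$, in the direction $v'$, of the two sides of \eqref{eq:adjoint}. So they agree, and [ST] follows because $b$ is perfect.
\end{proof}

\begin{example}\label{ex:unstable}
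Consider the polynomial maps over $\mathbb{Q}[\epsilon]/(\epsilon^2)$ of the form $f(x)=Lx+\epsilon p(x)$, where $L$ is a rational matrix and $p$ is a rational polynomial map. They form a Cartesian left additive category. Write $J_p$ for the Jacobian of $p$ and put
\[ \R[f](x,w)=L^Tw+\epsilon J_p(-x)^Tw. \]
Axioms [RD.1]--[RD.4] are immediate. If $g(y)=L'y+\epsilon q(y)$, then $f;g$ is $L'Lx+\epsilon(L'p(x)+q(Lx))$, and both sides of [RD.5] equal
\[ L^TL'^Tz+\epsilon\big(J_p(-x)^TL'^Tz+L^TJ_q(-Lx)^Tz\big). \]
In the second component of $\R[\R[f]]$ the sign of $x$ changes twice, so the induced $\D$ is the usual derivative. Axioms [RD.6] and [RD.7] say that $\R[f]$ is linear in $w$ for this $\D$, and that second derivatives are symmetric. Both hold, so we have a CRDC.

For $f(x)=\epsilon x^2$ we get $\D[f](a,v)=2\epsilon av$ and $\R[f](a,w)=-2\epsilon aw$. The two sides of [ST] are then $-2\epsilon vw$ and $2\epsilon vw$. So this CRDC embeds in the coKleisli category of no MRDC.
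\end{example}

The stable rule implies the symmetry of the Hessian described in the introduction.

\begin{lemma}\label{lem:hessian}
In a stable CRDC, $\R[\R[f]]((a,w),v)=\big(\D_1[\R[f]](a,w;v),\ \D[f](a,v)\big)$.
\end{lemma}
\begin{proof}
The second component is $\R[f](a,-)^\dagger v=\D[f](a,v)$. For the first, put $g(a,v,v')=\D_1[\D[f]](a,v;v')$, which is symmetric and bilinear in $v,v'$. Put $P(a,v,w)=\R_1[\D[f]](a,v;w)=g(a,v,-)^\dagger w$. By [ST],
\[ P(a,v,w)=\R_1[\R[f]](a,w;v)=\D_1[\R[f]](a,w;-)^\dagger v. \]
So $P$ is linear in $v$, and it suffices to show that $P(a,-,w)$ is its own transpose.

Apply [ST] to $k=\D[f]$, at the point $(a,v)$ and the vector $(v',0)$, and take the component belonging to $v$. Since $\D[k]((a,v),(v',0))=g(a,v,v')$, the left side is $g(a,-,v')^\dagger w=P(a,v',w)$. Since the first component of $\R[k]((a,v),w)$ is $P(a,v,w)$, the right side is $P(a,-,w)^\dagger v'$.
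\end{proof}

\subsection{Reduction to forward derivatives}

Every object $V\oplus V^*$ of a compact closed category is self-dual, via the \textbf{hyperbolic} pairing $b((a,\alpha),(v,\omega))=\langle\alpha,v\rangle+\langle\omega,a\rangle$. With the stable rule, this turns forward embeddings into reverse ones.

\begin{proposition}\label{prop:doubling}
Let $\bW$ be a compact closed differential category with finite biproducts in which every $!V$ is self-dual. If a stable CRDC $\bA$ embeds in $\bW_!$ as a CDC, then it embeds as a CRDC in the coKleisli category of an MRDC with finite biproducts.
\end{proposition}
\begin{proof}
Let $\bX$ consist of the objects of $\bW$ equipped with a self-duality, and all maps between them. Give tensor products the product self-duality, biproducts the orthogonal sum, and each $!V$ a chosen self-duality. By [F.3], $\bX$ is an MRDC.

We suppress the embedding $\bA\to\bW_!$. Let $FA=A\oplus A^*$ with the hyperbolic pairing. For $f:A\to B$ put $Ff(a,\alpha)=(f(a),f^\vee(a,\alpha))$, where perfectness defines $f^\vee$ by
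\begin{equation}\label{eq:vee}
\langle f^\vee(a,\alpha),w\rangle=\langle\alpha,\R[f](a,w)\rangle.
\end{equation}
By [RD.3] and [RD.5], $F$ is a functor, and by [RD.1] it preserves sums and zeros. It sends $\pi_i$ to $\pi_i\oplus\iota_i^*$, so it preserves products. It is faithful because $f$ can be recovered from $Ff$.

Differentiating \eqref{eq:vee} gives
\[ b\big((w,\psi),\D[Ff]((a,\alpha),(v,\omega))\big)=\langle\psi,\D[f](a,v)\rangle+\langle\omega,\R[f](a,w)\rangle+\langle\alpha,\D_1[\R[f]](a,w;v)\rangle. \]
On the other hand, \eqref{eq:vee} for the map $\R[f]$ gives
\[ b\big(F(\R[f])((a,\alpha),(w,\psi)),(v,\omega)\big)=\langle\omega,\R[f](a,w)\rangle+\langle(\alpha,\psi),\R[\R[f]]((a,w),v)\rangle. \]
These agree by Lemma \ref{lem:hessian}. Hence $F(\R[f])=\R[Ff]$ by \eqref{eq:adjoint}.
\end{proof}

\section{Partial Modalities}\label{sec:partial}

From now on we work dually, with monads and function algebras. In this section, $\cE$ is a monoidal category with finite biproducts.

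\subsection{Definitions}

\begin{definition}
Let $\cU$ be a set of indices, each naming an object of $\cE$ which we denote by the same letter. A \textbf{partial modality} $\sA$ on $\cU$ consists of commutative monoids $(\sA_U,\sm,\su)$, maps $\eta:U\to\sA_U$ and $\sd:\sA_U\to\sA_U\otimes U$, and a monoid map $f^\sharp:\sA_U\to\sA_V$ for each $f:U\to\sA_V$, such that:
\begin{description}
\item[{[M.1]}] $\eta^\sharp=1$, $\eta;f^\sharp=f$, and $(f;g^\sharp)^\sharp=f^\sharp;g^\sharp$.
\item[{[M.2]}] $\sd$ is a derivation (it kills $\su$ and obeys the Leibniz rule), $\eta;\sd=\su\otimes1$, and $\sd;(\sd\otimes1)$ is symmetric in the two copies of $U$.
\item[{[M.3]}] $f^\sharp;\sd=\sd;(f^\sharp\otimes(f;\sd));(\sm\otimes1)$.
\end{description}
Its Kleisli category $\Kl(\sA)$ has objects $\cU$ and maps $U\to\sA_V$. If $\cU$ consists of all objects, we call $\sA$ a \textbf{modality}.
\end{definition}

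A modality is a monad in Kleisli form. Axiom [M.3] gives the naturality of $\sd$ when $f$ factors through $\eta$, and the chain rule when $f=1$. So a modality makes $\cE^\op$ a differential category with $!V=\sA_V$, and its coKleisli category is $\Kl(\sA)^\op$. There the derivative of $f:V\to\sA_U$ is
\begin{equation}\label{eq:D}
f;\sd;\big((\iota_0;\eta)^\sharp\otimes(\iota_1;\eta)\big);\sm\ :\ V\to\sA_{U\oplus U}.
\end{equation}

\begin{definition}
A \textbf{crystal} over $\sA$ is a functor $\sP:\Kl(\sA)\to\cE$, with an $\sA_U$-module structure $\act$ on each $\sP_U$ and maps $\nabla:\sP_U\to\sP_U\otimes U$, such that:
\begin{description}
\item[{[C.1]}] $\sP(f)$ is semilinear over $f^\sharp$.
\item[{[C.2]}] $\nabla(ap)=a\nabla p+(\sd a)p$, and $\nabla;(\nabla\otimes1)$ is symmetric.
\item[{[C.3]}] $\sP(f);\nabla=\nabla;(\sP(f)\otimes(f;\sd));(\act\otimes1)$.
\end{description}
These axioms make sense in any additive category on which $\cE$ acts. A closed category $\cC$ acts on $\cC^\op$ by $C\cdot N=[C,N]$, and a crystal in $\cC^\op$ is called a \textbf{cocrystal}. It is a contravariant functor $\sN$ with structure maps $\sA_U\otimes\sN_U\to\sN_U$ and $[U,\sN_U]\to\sN_U$.
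\end{definition}

A \textbf{triple} $(\sA,\sM,\sN)$ in $\cC$ is a partial modality together with a crystal and a cocrystal over it. Let $\cC^\flat=\cC\times\cC\times\cC^\op$, with unit $(I,0,0)$ and tensor product
\[ (C,M,N)\otimes(C',M',N')=\big(C\otimes C',\ (C\otimes M')\oplus(C'\otimes M),\ [C,N']\oplus[C',N]\big). \]
A map $(U,0,0)\to(C,M,N)$ is just a map $U\to C$. Reading [M.1]--[M.3] componentwise, a triple in $\cC$ is therefore the same as a partial modality in $\cC^\flat$ with indices $(U,0,0)$.

\subsection{Square-zero extensions}

An \textbf{algebra} for $\sA$ is a commutative monoid $B$ with a monoid map $x^\sharp:\sA_U\to B$ for each $x:U\to B$, such that $\eta;x^\sharp=x$ and $(f;x^\sharp)^\sharp=f^\sharp;x^\sharp$. An algebra map is a monoid map $h$ with $(x;h)^\sharp=x^\sharp;h$. Then $\sA_U$ is the free algebra on $U$.

For a $B$-module $P$ and maps $x:U\to B$ and $\xi:U\to P$, put $\partial_{x,\xi}=\sd;(x^\sharp\otimes\xi);\act:\sA_U\to P$. By [M.2] this is a derivation over $x^\sharp$ with $\eta;\partial_{x,\xi}=\xi$. By [M.3],
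\begin{equation}\label{eq:chain}
f^\sharp;\partial_{x,\xi}=\partial_{f;x^\sharp,\ f;\partial_{x,\xi}}.
\end{equation}
These facts say that the square-zero extension $B\oplus P$ is an algebra with $(x,\xi)^\sharp=(x^\sharp,\partial_{x,\xi})$. An algebra map $B\to B'$ and a semilinear map $P\to P'$ over it give an algebra map $B\oplus P\to B'\oplus P'$.

In particular we have endofunctors $T_VB=B\oplus(B\otimes V)$ on algebras. The flip $T_VT_WB\cong T_WT_VB$ is an algebra map. Indeed, the four components of $(x,\xi,\xi',\zeta)^\sharp$ are $x^\sharp$, $\partial_{x,\xi}$, $\partial_{x,\xi'}$, and the sum of $\partial_{x,\zeta}$ with $\sd;(\sd\otimes1);(x^\sharp\otimes\xi\otimes\xi')$ followed by multiplication, and $\sd;(\sd\otimes1)$ is symmetric.

\begin{lemma}\label{lem:ghost}
If $\sP$ is a crystal in $\cE$ over a modality $\sA$, then the square-zero extensions $\sA_V\oplus\sP_V$ form a modality. The assignment $f\mapsto(f,0)$ is an embedding of the associated CDCs.
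\end{lemma}
\begin{proof}
Take the unit $(\eta,0)$ and the derivation $\sd\oplus\nabla$. For $(f,\xi):U\to\sA_V\oplus\sP_V$ put
\[ (f,\xi)^\sharp(a,p)=\big(f^\sharp a,\ \partial_{f,\xi}a+\sP(f)p\big). \]
This is a monoid map by [C.1], and [M.2] follows from [C.2]. The first two equations of [M.1] are clear. For the third, $(f,\xi);(g,\zeta)^\sharp=(h,\theta)$ with $h=f;g^\sharp$ and $\theta=(f;\partial_{g,\zeta})+(\xi;\sP(g))$. Then $\partial_{h,\theta}=(f^\sharp;\partial_{g,\zeta})+(\partial_{f,\xi};\sP(g))$ by \eqref{eq:chain} and [C.1], as required.

On the summand $\sP_U$, axiom [M.3] is [C.3]. On $\sA_U$, its first component is [M.3] for $\sA$. For its second component write $\sd a=a'\otimes v$ and $(\sd\otimes1)\sd a=a''\otimes w\otimes v$. The two sides are
\[ f^\sharp(a')\nabla\xi(v)+f^\sharp(a'')\,\sd f(w)\,\xi(v)\quad\text{and}\quad f^\sharp(a')\nabla\xi(v)+f^\sharp(a'')\,\xi(w)\,\sd f(v), \]
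which agree by symmetry. Finally, $f\mapsto(f,0)$ is faithful and preserves composition, sums, projections and \eqref{eq:D}.
\end{proof}

\subsection{Extending a partial modality}

Let $\cE$ be complete, let $\sA$ be a partial modality on $\cU$, and let $\cV\supseteq\cU$ be a set of indices naming dualizable objects. Call a small subcategory $\mathfrak{B}$ of algebras \textbf{admissible} if it is closed under the functors $T_V$ for $V\in\cV$, and contains, for each of its objects $B$:
\begin{enumerate}[(a)]
\item the projections $T_VB\to B$;
\item the maps $1\oplus\bar\xi:T_VB\to T_WB$, where $\bar\xi$ is the $B$-linear extension of some $\xi:V\to B\otimes W$;
\item the flips $T_VT_WB\to T_WT_VB$.
\end{enumerate}
Let $\sL_V$ be the limit of the monoids $B$ over the category of pairs $(B\in\mathfrak{B},\ x:V\to B)$, with projections $p_x$.

\begin{proposition}\label{prop:codensity}
The monoids $\sL_V$ form a partial modality on $\cV$. For $U\in\cU$, the monoid maps $\gamma:\sA_U\to\sL_U$ given by $\gamma;p_x=x^\sharp$ commute with $\eta$, $\sd$ and $\sharp$.
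\end{proposition}
\begin{proof}
Define $\eta;p_x=x$ and $f^\sharp;p_x=p_{f;p_x}$. Then [M.1] is immediate. Since $V$ is dualizable, $\sL_V\otimes V$ is the limit of the objects $B\otimes V$. So we may define $\sd$ by requiring $\sd;(p_x\otimes1)$ to be the second component of $p_{(x,\su\otimes1)}:\sL_V\to T_VB$. Naturality along (a) and (b) gives, for every $\xi:V\to B\otimes W$,
\begin{equation}\label{eq:taylor}
p_{(x,\xi)}=\big(p_x,\ \sd;(p_x\otimes\xi);(\sm\otimes1)\big).
\end{equation}
The map $p_{(x,\su\otimes1)}$ is a monoid map extending $(x,\su\otimes1)$. Hence $\sd$ is a derivation and $\eta;\sd=\su\otimes1$.

The map $\tilde x=(x,\su\otimes1,\su\otimes1,0):V\to T_VT_VB$ is fixed by the flip, and so $p_{\tilde x}$ is too. By \eqref{eq:taylor}, used twice, the last component of $p_{\tilde x}$ is $\sd;(\sd\otimes1);(p_x\otimes1\otimes1)$. This proves the symmetry in [M.2]. For [M.3], note that
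\[ f^\sharp;p_{(x,\su\otimes1)}=p_{(f;p_x,\ f;\sd;(p_x\otimes1))}, \]
and compare second components using \eqref{eq:taylor}. The claims about $\gamma$ are the two algebra laws together with the formula $(x,\xi)^\sharp=(x^\sharp,\partial_{x,\xi})$.
\end{proof}

Idempotents split in $\cE$, so functors from $\Kl(\sA)$ to $\cE$ extend to the idempotent completion. For an idempotent $e$ on $V$ in $\Kl(\sA)$ we call $E=(V,e)$ a \textbf{retract of $V$}, and write $\sP(E)$ for the image of $\sP(e)$.

\begin{corollary}\label{cor:extend}
In this situation:
\begin{enumerate}[(i)]
\item $\sA$ extends to a partial modality on $\cV$.
\item If $\cU=\cV$ and some $\sA_U$ is the monoid $I$, then there is a crystal $\sL$ such that $I$ is a biproduct summand of $\sL(E)$ for every retract $E$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (i), take the full subcategory generated by the $\sA_U$ under the $T_V$. The pair $(\sA_U,\eta)$ is initial in the category indexing $\sL_U$, so $\gamma$ is invertible.

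For (ii), take the algebras $T_{V_1}\cdots T_{V_n}I$. Each is of the form $I\oplus B_+$, and we allow only algebra maps of the form $1\oplus h_+$. This category is admissible, and $\gamma$ makes $\sL$ a crystal over $\sA$. The defining diagrams split as biproducts, so $\sL=\sL^0\oplus\sL^+$ as a functor, where $\sL^0_V$ is the limit of the constant diagram at $I$.

Each pair $(B,x)$ maps to $(I,x_0)$, where $x_0$ is the first component of $x$, and morphisms of pairs preserve $x_0$. So $\sL^0_V$ is the power of $I$ by the set $\cE(V,I)$, and $\sL^0(f)$ reindexes along $y\mapsto f;y^\sharp$. Thus $\sL^0(V,e)$ is the power of $I$ by the set of fixed points of an idempotent on $\cE(V,I)$. That set is nonempty.
\end{proof}

\subsection{Balancing a triple}

The next definition prepares for self-duality. We impose it on retracts because an object added later may be a retract of an earlier one, in which case its algebra is already determined.

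\begin{definition}
A triple is \textbf{balanced} on a set $\cG$ of indices if $\sA(E)\oplus\sM(E)\cong\sN(E)$ for every retract $E$ of a member of $\cG$. No naturality is required.
\end{definition}

\begin{proposition}\label{prop:balance}
Let $\cC$ be complete, cocomplete and closed. Let $(\sA,\sM,\sN)$ be a triple on a set $\cV$ of indices naming dualizable objects, with some $\sA_U=I$, which is balanced on $\cG\subseteq\cV$. Then $\sM$ and $\sN$ can be enlarged, without change on $\cG$, so that the triple is balanced on $\cV$.
\end{proposition}
\begin{proof}
Take $\sL$ from Corollary \ref{cor:extend}(ii). Let $\mathcal{S}$ be the set of all objects $\sA(E)$, $\sM(E)$, $\sN(E)$, $\sL(E)$ and $[\sL(E),I]$. Let $\kappa$ be an infinite cardinal bounding the size of $\mathcal{S}$ and the number of maps of $\Kl(\sA)$. Call an object \emph{bounded} if it is a coproduct of at most $\kappa$ finite tensor products of members of $\mathcal{S}$. Bounded objects are closed under $\oplus$ and $\otimes$.

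Let $\Omega$ be the coproduct of $\kappa$ copies of every such tensor product. Then $\Omega$ is bounded, and $\Omega\oplus B\cong\Omega$ for every bounded $B$. Consequently:
\begin{equation}\label{eq:absorb}
\text{if $B$ is bounded and $B\cong\Omega\oplus B'$, then $B\cong\Omega\oplus\Omega\oplus B'\cong\Omega\oplus B\cong\Omega$.}
\end{equation}

Call a map of $\Kl(\sA)$ \emph{new} if it factors through no member of $\cG$. Let $\Theta(V)$ be the coproduct of copies of $\Omega$ indexed by the new maps into $V$. A map $f$ sends the summand of $x$ identically to the summand of the composite of $x$ and $f$ if this composite is new, and to zero otherwise. This defines a functor, because the maps which are not new form an ideal. Using new maps out of $V$, we get in the same way a contravariant functor $\Theta'$. Both vanish on $\cG$. Put
\[ \sM'=\sM\oplus(\sL\otimes\Theta),\qquad \sN'=\sN\oplus([\sL,I]\otimes\Theta'). \]
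Here $[\sL,I]$ is a cocrystal, since $[-,I]:\cC\to\cC^\op$ respects the actions of $\cC$. The module structures and the maps $\nabla$ leave the factors $\Theta$ and $\Theta'$ untouched. So [C.1]--[C.3] for the new summands are those for $\sL$ and $[\sL,I]$, tensored with an identity, with $\Theta(f)$, or with $\Theta'(f)$.

Let $E=(V,e)$. If $e$ is not new, then $E$ is isomorphic to a retract of a member of $\cG$. The added summands vanish at $E$, and the hypothesis applies.

Suppose that $e$ is new. Then $\Theta(E)$ and $\Theta'(E)$ are coproducts of copies of $\Omega$ indexed by the new maps fixed by $e$, and $e$ is one of these. Also $I$ is a summand of $\sL(E)$, and hence of $[\sL(E),I]$. So $\sA(E)\oplus\sM'(E)$ and $\sN'(E)$ are bounded and have $\Omega$ as a summand. By \eqref{eq:absorb}, both are isomorphic to $\Omega$.
\end{proof}

\section{Adjoining Duals}\label{sec:duals}

We use two standard facts \cite{JSV,Sel}. First, the string diagrams with feedback on a set of boxes form the free traced monoidal category on those boxes. Second, a traced monoidal category $\mathbb{T}$ embeds fully in a compact closed category $\mathsf{Int}(\mathbb{T})$, by a strong monoidal functor preserving traces. If $\mathbb{T}$ and its trace are additive, so is $\mathsf{Int}(\mathbb{T})$. We write $\overline{\mathbb{T}}$ for the completion of $\mathsf{Int}(\mathbb{T})$ under finite biproducts.

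\subsection{Frames and tame objects}

\begin{definition}
A \textbf{frame} is a strong monoidal functor $\Psi:\bY\to\cC$, where $\bY$ is a small compact closed category with finite biproducts and $\cC$ is complete, cocomplete and closed. An object $C$ of $\cC$ is \textbf{tame} if:
\begin{enumerate}[(i)]
\item there is a universal arrow $\rho_C:\Psi Q_C\to C$, so that each $h:\Psi W\to C$ is $\Psi\hat h;\rho_C$ for a unique $\hat h:W\to Q_C$;
\item for every $g:C\otimes\Psi W\to C$, the map $Q_C\otimes W\to Q_C$ corresponding to $(\rho_C\otimes1);g$ has zero trace over $Q_C$.
\end{enumerate}
\end{definition}

Any set of objects can be made tame without disturbing those which are tame already. Condition (ii) is what makes it possible to repeat this construction.

\begin{proposition}\label{prop:tame}
Let $\Psi:\bY\to\cC$ be a frame. Let $\cK\subseteq\cC$ be a small full subcategory which contains the image of $\Psi$ and is closed under $\otimes$, $\oplus$ and $[-,-]$. Then there are a frame $\Psi':\bY'\to\cC'$, fully faithful strong monoidal functors $i:\bY\to\bY'$ and $j:\cK\to\cC'$, and a monoidal isomorphism $i;\Psi'\cong\Psi;j$, such that:
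\begin{enumerate}[(i)]
\item $j$ preserves internal homs;
\item $jC$ is tame for every $C\in\cK$;
\item if $C\in\cK$ is tame, then $j\rho_C$ is again a universal arrow.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: diagrams.} Consider string diagrams with feedback having a \emph{plain} wire for each $W\in\bY$ and a \emph{coloured} wire $\underline{C}$ for each $C\in\cK$. There are three kinds of boxes:
\begin{enumerate}[(a)]
\item a box with plain inputs and outputs for each map between tensor products in $\bY$;
\item a box with inputs $\underline{C_1},\dots,\underline{C_m},W_1,\dots,W_n$, in any order, and one output $\underline{C}$, for each map $C_1\otimes\dots\otimes C_m\otimes\Psi W_1\otimes\dots\otimes\Psi W_n\to C$, where $m,n\ge0$;
\item a box $r_C:\underline{C}\to Q_C$ for each tame $C\in\cK$.
\end{enumerate}
Let $\mathbb{T}$ be the traced category of finite sums of diagrams, modulo additivity in the labels of boxes (a) and (b), and the following relations:
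\begin{enumerate}[(1)]
\item A diagram with only plain wires equals the box labelled by its value in $\bY$.
\item A tree of boxes (b) joined along coloured wires equals the box labelled by its composite in $\cC$. The tree may be a bare coloured wire. It may be preceded by a box (a), all of whose outputs are inputs of the tree.
\item The boxes $r_C$ and $\rho_C:Q_C\to\underline{C}$ are mutually inverse.
\item A diagram containing a directed cycle of coloured wires, or a closed coloured loop, is zero.
\end{enumerate}

\emph{Step 2: evaluation.} We claim that sending a map to its box gives bijections
\begin{equation}\label{eq:conservative}
\bY(W,W')\cong\mathbb{T}(W,W'),\qquad \cC(\Psi W,C)\cong\mathbb{T}(W,\underline{C}).
\end{equation}
We define the \emph{value} of a diagram $\Delta$ of either type. If $\Delta$ has a coloured cycle, its value is zero. Otherwise, since each box (b) has one output, these boxes form disjoint trees with plain inputs. Each tree ends at some $r_C$ or at the output of $\Delta$. Compose each tree in $\cC$, and replace each tree $h$ followed by $r_C$ with the plain box $\hat h$. What remains is a plain diagram, with value $y$ in $\bY$, followed by at most one tree $h$. The value of $\Delta$ is $y$ or $\Psi y;h$. Extend this additively to sums.

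The relations rewrite $\Delta$ to the box of its value, because $h;r_C=\hat h;\rho_C;r_C=\hat h$ in $\mathbb{T}$. The value of a box is its label. It remains to check that applying a relation inside $\Delta$ does not change the value.

This is clear for additivity, (1) and (4). Relation (2) neither creates nor destroys coloured cycles. It preserves the value because composition in $\cC$ is associative and $h\mapsto\hat h$ is natural in $W$. The relation $\rho_C;r_C=1$ preserves the value because $\hat\rho_C=1$.

Finally, let $\Delta'$ be obtained by inserting $r_C;\rho_C$ into a coloured wire of $\Delta$. There are three cases.
\begin{itemize}
\item If $\Delta'$ has a coloured cycle, then so does $\Delta$, and both values are zero.
\item If neither has one, then the subtree $h$ above the wire is replaced by $\Psi\hat h;\rho_C=h$, and the values agree.
\item If only $\Delta$ has one, then the wire lies on that cycle. In $\Delta'$, the tree ending at the inserted $r_C$ has the inserted $\rho_C$ as a leaf. So its composite is $(\rho_C\otimes1);g$ for some $g:C\otimes\Psi W''\to C$. It is replaced by a plain box whose output is fed back into its input $Q_C$. This trace is zero because $C$ is tame, so again both values are zero.
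\end{itemize}
This proves \eqref{eq:conservative}.

\emph{Step 3: the category $\bY'$.} Put $\bY'=\overline{\mathbb{T}}$. By (1) and \eqref{eq:conservative}, the plain wires give a fully faithful strong monoidal functor $i$. By (2), the coloured wires give a lax monoidal functor $\Phi:\cK\to\bY'$ with $\Phi C=\underline{C}$. The boxes labelled $1_{\Psi W}$ give a monoidal natural transformation $\nu:W\to\Phi\Psi W$.

\emph{Step 4: the category $\cC'$.} Let $\mathcal{H}$ have as objects the pairs $(Z,C)\in\bY'\times\cK$, with
\[ \mathcal{H}((Z,C),(Z',C'))=\bY'(Z,\ Z'\otimes\Phi[C,C']). \]
The tensor product of objects is componentwise. Composites and tensor products of maps are formed by applying the lax monoidal functor $\Phi$ to the internal composition and tensor maps of $\cK$. In other words, we change the enrichment of $\cK$ along $\Phi$, tensor the resulting $\bY'$-enriched monoidal category with $\bY'$, and take the underlying monoidal category. Let $\cC'$ be the category of additive presheaves on $\mathcal{H}$, with Day convolution. Put $\Psi'Z=(Z,I)$ and $jC=(I,C)$, viewed as representable presheaves.

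Both functors are strong monoidal. By \eqref{eq:conservative}, $\mathcal{H}(jC,jC')=\bY'(I,\Phi[C,C'])\cong\cC(C,C')$, so $j$ is fully faithful. The maps $\nu$ form a monoidal natural transformation $(W,I)\to(I,\Psi W)$. It is invertible, as is every monoidal transformation between strong monoidal functors on a compact closed category. Claim (i) follows from
\[ \mathcal{H}((Z,B)\otimes jC,\ jC')=\bY'(Z,\Phi[B\otimes C,C'])\cong\mathcal{H}((Z,B),\ j[C,C']). \]

Since $\cC'(\Psi'Z,jC)=\bY'(Z,\Phi C)$, there is a universal arrow $\Psi'\Phi C\to jC$. A map $jC\otimes\Psi'Z\to jC$ is a map $g:Z\to\Phi[C,C]$. The corresponding map $\Phi C\otimes Z\to\Phi C$ is $1\otimes g$ followed by the box of the evaluation $C\otimes[C,C]\to C$. Tracing out $\Phi C$ closes a coloured cycle through this box, which gives zero. This proves (ii). If $C$ is tame, then $j\rho_C$ corresponds to the box $\rho_C:Q_C\to\Phi C$, which is invertible by (3). This proves (iii).
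\end{proof}

\subsection{The frame of a Cartesian differential category}

\begin{proposition}\label{prop:base}
For every small CDC $\bA$ there are a frame $\Psi_0:\bY_0\to\cC_0$, a partial modality $\sA$ indexed by a set $\cU_0$ of objects of $\bY_0$, with $U$ naming $\Psi_0U$, and an isomorphism $\bA\cong\Kl(\sA)^\op$. This isomorphism preserves sums and zeros, sends finite products to biproducts of $\bY_0$, and sends $\D$ to \eqref{eq:D}. Moreover, some $\sA_U$ is $I$.
\end{proposition}
\begin{proof}
Fix $X\in\bA$. Consider diagrams with feedback whose wires are the objects of $\bA$. There is a box $A_1,\dots,A_n\to B$ for each map $g:X\times A_1\times\dots\times A_n\to B$ which is linear in each $A_k$, where $n\ge0$. Let $\mathbb{T}_X$ consist of sums of diagrams, modulo three kinds of relation: boxes are additive in their labels, a tree equals the box of its composite in context $X$, and a diagram with a directed cycle is zero. Put $\bY_X=\overline{\mathbb{T}_X}$.

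A diagram with no input and one output either contains a cycle or is a tree, and composing boxes neither creates nor destroys cycles. Hence
\begin{equation}\label{eq:points}
\bY_X(I,B)=\bA(X,B).
\end{equation}
All the $\bY_X$ have the same objects. Substituting $f:X\to X'$ into the labels gives a strict monoidal functor $f^*:\bY_{X'}\to\bY_X$.

Let $\bY_0=\bY_\top$, and let $\Psi_0$ be its Yoneda embedding into additive presheaves with Day convolution. Take the objects $X^*$ as indices, and put $\sA_{X^*}(Z)=\bY_X(Z,I)$. The tensor product of $\bY_X$ makes this presheaf a commutative monoid, and $\sA_{\top^*}=I$. By \eqref{eq:points}, maps $X'^*\to\sA_{X^*}$ are maps $f:X\to X'$ of $\bA$. Let $f^\sharp=f^*$, and let $\eta$ correspond to $1_X$. Then [M.1] holds and $\Kl(\sA)^\op\cong\bA$.

For a box $g$, let $\partial g$ be its partial derivative in the context $X$. This is a box with one more input, of type $X$; it is still linear in the other inputs by the symmetry of second derivatives. For a diagram $\Delta$, let $\partial\Delta$ be the sum, over its boxes $g$, of the diagrams in which $g$ is replaced by $\partial g$ and the extra input is led to the boundary.

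The operation $\partial$ respects the relations. It is additive and preserves cycles, and the chain rule handles composite boxes, because boxes are linear in their inputs. It obeys the Leibniz rule for composition and tensor, commutes with feedback, and kills diagrams coming from $\bY_\top$. So it gives maps $\bY_X(Z,I)\to\bY_X(Z\otimes X,I)$ natural in $Z\in\bY_0$. These form a derivation $\sd:\sA_{X^*}\to\sA_{X^*}\otimes X^*$.

The derivative of the box $1_X$ without inputs is the bare wire $X$, so $\eta;\sd=\su\otimes1$. Two applications of $\partial$ act either on different boxes or on the same box, and both contributions are symmetric. This gives [M.2]. By the chain rule, $\partial(f^*\Delta)$ is $f^*(\partial\Delta)$ with the box $\partial f$ attached to the extra input, and this is [M.3].

The projections and injections of $\bA$ are linear. Their boxes satisfy the biproduct equations in $\bY_0$, and $\top$ becomes a zero object. Finally, \eqref{eq:D} substitutes the two projections into $\partial f$, which gives $\D[f]$.
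\end{proof}

\section{The Embedding Theorem}\label{sec:embedding}

\subsection{Construction of the model}

\begin{theorem}\label{thm:forward}
For every small CDC $\bA$ there is a compact closed category $\bW$ with finite biproducts, carrying two differential structures $!'$ and $!$, such that:
\begin{enumerate}[(i)]
\item $\bA$ embeds fully in $\bW_{!'}$;
\item $\bA$ embeds in $\bW_!$, and every $!V$ is self-dual.
\end{enumerate}
\end{theorem}
\begin{proof}
We construct frames $\Psi_k:\bY_k\to\cC_k$, each with a triple $(\sA,\sM,\sN)$ indexed by a set $\cU_k$ of objects of $\bY_k$ and balanced on a subset $\cG_k$. Start with Proposition \ref{prop:base}, taking $\sM=\sN=0$ and $\cG_0=\emptyset$. Given stage $k$, proceed as follows.
\begin{enumerate}
\item Extend the triple to all objects of $\bY_k$. This is Corollary \ref{cor:extend}(i) in the category $\cC_k^\flat$, which is complete and in which the objects $(\Psi_kV,0,0)$ are dualizable.
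\item Use Proposition \ref{prop:balance} to balance the triple on all objects of $\bY_k$, without changing it on $\cG_k$.
\item Apply Proposition \ref{prop:tame} to a subcategory $\cK_k$ containing all the objects $\sA(E)$, $\sM(E)$, $\sN(E)$, and containing the image of $\cK_{k-1}$ if $k\ge1$. This gives the frame $\Psi_{k+1}$.
\end{enumerate}
The functor $j$ is fully faithful and preserves $\otimes$, $\oplus$ and $[-,-]$. So it carries the triple to a balanced triple in $\cC_{k+1}$, indexed by $\cU_{k+1}=\cG_{k+1}=\mathrm{Ob}(\bY_k)$.

Regard the functors $i$ and $j$ as full inclusions, and put $\bY=\bigcup_k\bY_k$ and $\cK=\bigcup_k\cK_k$. Then $\bY$ is compact closed with finite biproducts, $\cK$ is closed, and the $\Psi_k$ give a strong monoidal functor $\Psi:\bY\to\cK$. The triple on the objects of $\bY_k$ does not change after stage $k$. So we obtain a balanced triple in $\cK$ indexed by all objects of $\bY$, and $\sA$ extends the partial modality of Proposition \ref{prop:base}.

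Each $C\in\cK_k$ is tame in frame $k+1$. By Proposition \ref{prop:tame}(ii) and (iii), its universal arrow stays universal in all later frames, and hence in the union. So $\Psi$ has a right adjoint $\Phi$. As the right adjoint of a strong monoidal functor, $\Phi$ is lax monoidal. As each $V\in\bY$ is dualizable, the canonical map
\begin{equation}\label{eq:projection}
\Phi C\otimes V\to\Phi(C\otimes\Psi V)
\end{equation}
is invertible.

The monoids $\Phi\sA_V$ now form a modality on $\bY$. Its unit is the adjoint transpose of $\eta$. Its derivation is $\Phi\sd$ followed by the inverse of \eqref{eq:projection}. For $f:V\to\Phi\sA_W$ with adjoint transpose $\bar f$, we put $f^\sharp=\Phi(\bar f^\sharp)$. Each axiom follows by applying $\Phi$ to the same axiom for $\sA$, using \eqref{eq:projection} and the adjunction. The adjunction also identifies $\Kl(\Phi\sA)$ with $\Kl(\sA)$, compatibly with \eqref{eq:D}. Put $\bW=\bY^\op$ and $!'V=\Phi\sA_V$. Proposition \ref{prop:base} then gives (i).

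In the same way, $\Phi\sM$ is a crystal and $\Phi\sN$ is a cocrystal over $\Phi\sA$. The duality $(-)^*:\bY^\op\to\bY$ turns the action $[V,N]=V^*\otimes N$ into the tensor product. So $(\Phi\sN)^*$ is a crystal in $\bY$. Lemma \ref{lem:ghost}, applied to the crystal $\Phi\sM\oplus(\Phi\sN)^*$, gives a modality
\[ !V=\Phi\sA_V\oplus\Phi\sM_V\oplus(\Phi\sN_V)^* \]
and an embedding $\bW_{!'}\to\bW_!$. Since the triple is balanced, $!V\cong\Phi\sN_V\oplus(\Phi\sN_V)^*$. This object is hyperbolic, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Proposition \ref{prop:necessary}. For sufficiency, apply Theorem \ref{thm:forward}(ii) to the underlying CDC, and then apply Proposition \ref{prop:doubling}.
\end{proof}

\begin{example}
Smooth maps between Euclidean spaces form a stable CRDC, and so do polynomial maps over any commutative semiring. In both cases the $l$th component of each side of [ST] is $\sum_{m,n}w_m\,\partial_l\partial_nf_m(a)\,v_n$. So each embeds in the coKleisli category of an MRDC.
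\end{example}

\subsection{The embedding cannot be full}

The forward theorems give full embeddings. In the reverse setting this is impossible, because the cups of an MRDC create nonlinear maps.

\begin{proposition}\label{prop:notfull}
Let $\bA$ be the category of real matrices, with $\R[f](a,w)=f^Tw$. Then $\bA$ is a stable CRDC which has no full embedding in the coKleisli category of an MRDC.
\end{proposition}
\begin{proof}
This is a sub-CRDC of smooth maps, so it is stable. Suppose that $F:\bA\to\bX_!$ is a full embedding, and put $A=F(\mathbb{R})$. The map $\cup_A\otimes1:A\otimes A\otimes A\to A$ induces a coKleisli map $t:A\times A\times A\to A$ which is linear in each variable. By fullness, $t$ is the image of a linear map, so it is additive. Hence
\[ t(a,a',a'')=t(a,0,0)+t(0,a',0)+t(0,0,a'')=0. \]
By [F.2], the corresponding map $!(A\times A)\otimes A\to A$ is zero. Bend its last input into the codomain and apply [F.2] again. After three such steps we obtain
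\[ e\otimes\cup_A\otimes1=0:\ {!\top}\otimes A\otimes A\otimes A\to A, \]
where $e:{!\top}\to I$ is the comonoid counit. Precomposing with the cap on the last two factors gives $e\otimes1_A=0$, by the snake equation. Under [F.2], the map $e\otimes1_A$ corresponds to the identity of $A$ in $\bX_!$. So $F(1)=F(0)$, which contradicts faithfulness.
\end{proof}

\section{Conclusions and Future Work}\label{sec:future}

We have determined which small CRDCs embed in coKleisli categories of MRDCs. In particular, the equations valid in all such coKleisli categories are exactly the consequences of [RD.1]--[RD.7] and [ST]. Two questions are not settled here.
\begin{itemize}
\item The definition of an MRDC does not require Seely isomorphisms, and our construction does not provide them. We do not know whether every small stable CRDC embeds in the coKleisli category of an MRDC which has them. Our method gives $!\top$ dimension zero, whereas $!\top\cong I$ would give it dimension one, so a different treatment of traces would be needed.
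\item Proposition \ref{prop:notfull} shows that a full embedding requires the CRDC to contain the maps induced by the cups. It would be interesting to characterize the CRDCs which embed fully, and to decide whether smooth maps are among them.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{BL} A. Biggin and J.-S. P. Lemay. Reverse Fa\`a di Bruno's formula for Cartesian reverse differential categories. arXiv:2509.20931.
\bibitem{BCS06} R. Blute, J. R. B. Cockett and R. A. G. Seely. Differential categories. \emph{Math. Structures Comput. Sci.} 16 (2006), 1049--1083.
\bibitem{BCS09} R. Blute, J. R. B. Cockett and R. A. G. Seely. Cartesian differential categories. \emph{Theory Appl. Categ.} 22 (2009), 622--672.
\bibitem{BLO} R. Blute, R. B. B. Lucyshyn-Wright and K. O'Neill. Derivations in codifferential categories. arXiv:1505.00220.
\bibitem{CCG} R. Cockett, G. Cruttwell, J. Gallagher, J.-S. P. Lemay, B. MacAdam, G. Plotkin and D. Pronk. Reverse derivative categories. \emph{CSL 2020}. arXiv:1910.07065.
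\bibitem{CGLP} G. Cruttwell, J. Gallagher, J.-S. P. Lemay and D. Pronk. Monoidal reverse differential categories. arXiv:2203.12478.
\bibitem{Dot} V. Dotsenko. Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads. arXiv:2311.18594.
\bibitem{GL} R. Garner and J.-S. P. Lemay. Cartesian differential categories as skew enriched categories. arXiv:2002.02554.
\bibitem{JSV} A. Joyal, R. Street and D. Verity. Traced monoidal categories. \emph{Math. Proc. Cambridge Philos. Soc.} 119 (1996), 447--468.
\bibitem{Lem} J.-S. P. Lemay. Why FHilb is not an interesting (co)differential category. arXiv:2005.00208.
\bibitem{MMS} M. Markl, S. Merkulov and S. Shadrin. Wheeled PROPs, graph complexes and the master equation. arXiv:math/0610683.
\bibitem{Sel} P. Selinger. A survey of graphical languages for monoidal categories. In \emph{New Structures for Physics}, Lecture Notes in Physics 813, Springer, 2011.
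\bibitem{Vie} J.-B. Vienney. Uniqueness and non-uniqueness of deriving transformations. arXiv:2510.03953.
\end{thebibliography}

\end{document}
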